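\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nopagebreak\bigskip}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pt}[1]{\smallskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\bf\Large Uniqueness of embeddings of singular curves\\[1mm] in the plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Let $C$ be a complex affine plane curve with one place at infinity. We show that if the number of double points of $C$ exceeds a fixed linear function of its geometric genus, then $C$ has only one embedding in $\C^2$, unless it belongs to one explicit family whose members have exactly two. For polynomial curves, this determines how far the uniqueness conjecture of Shpilrain and Yu is true: it fails for an infinite series, which we write down, and all other counterexamples have bounded degree. We deduce that the number of embeddings of a curve with one place at infinity is bounded in terms of its geometric genus alone, and we find the growth rate of the best bound. We also show that two polynomials of degrees $m$ and $n$, neither dividing the other, generate a subalgebra of codimension at least $mn/96$ in $\C[t]$.
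\end{abstract}

\sect{1. Introduction}

Let $C$ be an irreducible complex affine curve with one place at infinity, and let $A$ be its coordinate ring. An {\it embedding} of $C$ in the plane is a pair $(x,y)$ that generates $A$. Two embeddings are {\it equivalent} if they differ by a polynomial automorphism of $\C^2$. Let $\gamma$ be the geometric genus of $C$, and let $\delta$ be the codimension of $A$ in its normalization, i.e., the number of double points of $C$, properly counted. Our main result is the following

\st{Theorem 1.1.} There is an absolute constant $c$ with the following property. If $\delta>c(\gamma+1)$, then any two embeddings of $C$ in the plane are equivalent, unless $C$ is isomorphic to a curve
\begin{equation}\label{quartic}
y^4+p(x)y^2+y+r(x)=0,
\end{equation}
where the polynomial $r$ has odd degree $b\ge3$, and $p$ has degree less than $b/2$. In that case $C$ has exactly two inequivalent embeddings, $(x,y)$ and $(x,y^2)$.
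\medskip

Nothing is assumed here about the types of the singular points or about the expansion of the curve at infinity.

Uniqueness of the embedding is known for the line (Abhyankar and Moh \cite{AM}, Suzuki \cite{Su}), for the curves $x^k=y^l$ with $(k,l)=1$ (Zaidenberg and Lin \cite{ZL}), and for a family of special curves studied by Abhyankar and Sathaye \cite{ASa}, who also gave examples of non-uniqueness. Shpilrain and Yu \cite{SY} conjectured uniqueness for all {\it polynomial curves}, i.e., for $\gamma=0$. A counterexample was recently given by Assi and Mahboub \cite{AsM}. We can list all counterexamples of large degree.

For $\lambda\in\C$ and $k\in\Z$, let $p_k(t)$ be the sum of the $k$th powers of the three roots $U$ of
\begin{equation}\label{cubic}
U^3-2tU^2+(2t^2+\lambda)U+1=0.
\end{equation}
The product of the roots is $-1$, so $p_k$ is a polynomial for negative $k$ as well.

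\st{Theorem 1.2.} {\bf (a)} For every odd $b\ge3$ and every $\lambda$, the polynomials $p_b$ and $p_{-b}$ have degrees $b$ and $2b$, and
$$\C[\,t^4+\lambda t^2+t,\ p_b\,]=\C[\,t^4+\lambda t^2+t,\ p_{-b}\,].$$
These two generating pairs are inequivalent.

\pt{(b)} There is an absolute constant $N$ with the following property. Let $u,v\in\C[t]$ and $\C(u,v)=\C(t)$. Suppose that neither of the degrees of $u,v$ divides the other, and that one of them exceeds $N$. Then every generating pair of $\C[u,v]$ is equivalent to $(u,v)$, unless an affine change of $t$ turns $\C[u,v]$ into one of the algebras in (a). In that case there are exactly two classes of generating pairs.
\medskip

The lower bounds in these theorems are needed. For example, $x=t^6+4t^2$ and $y=t^9+6t^5+6t$ satisfy $y^2-x^3-8x=4t^2$, so that $\C[x,y]=\C[t^2,y]$. More generally, for $n$ prime to $3$, the curve $y^{2n}=x(x^4+6x^2+6)^2$ has inequivalent embeddings $(x,y)$ and $(x^3+4x,y)$, while $\delta=4n$ and $\gamma=4n-4$. Thus the bound in Theorem 1.1 cannot be made sublinear in $\gamma$.

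Our next result is about the number of embeddings. For each curve with one place at infinity this number is finite, by Abhyankar and Singh \cite{ASi}, and it can be arbitrarily large, by \cite[Theorem 1.4]{SY}. The following theorem makes the first statement uniform and the second one sharp.

\st{Theorem 1.3.} Let $\nu(\gamma)$ be the supremum of the numbers of inequivalent plane embeddings of curves with one place at infinity and geometric genus at most $\gamma$. Then $\nu(\gamma)$ is finite for every $\gamma\ge0$, and
$$\log\nu(\gamma)\sim\log2\cdot\frac{\log\gamma}{\log\log\gamma}\qquad(\gamma\to\infty).$$

One of the estimates used in the proofs also gives a quantitative form of the Abhyankar--Moh theorem, which says that the codimension below is positive.

\st{Theorem 1.4.} Let $u,v\in\C[t]$ have degrees $m,n$, neither dividing the other. Then $\dim\C[t]/\C[u,v]\ge mn/96$.
\medskip

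When finite, this codimension is at most $(m-1)(n-1)/2$, so the order of magnitude is right.

Here is an outline of the method. The degrees of elements of $A$ form a semigroup, and an embedding provides it with an ordered list of generators and relations. In Section 2 we show that two embeddings are equivalent if the early relations of one have smaller degree than the last relation of the other. In Section 3 we show that the presence of many double points forces the early relations to have small degree. For this we apply Langer's form \cite{La} of the Bogomolov--Miyaoka--Yau inequality to a fractional multiple of $C$. Varying the coefficient of a curve in this way is an idea from \cite{La} and \cite{Mi}; for earlier uses of the logarithmic inequality on affine rational curves, see e.g.\ \cite{BZ}. This leaves the case where one coordinate has bounded degree. We treat it in Section 4 by a Wronskian estimate of the kind used in \cite{BM}, combined with a theorem of Pakovich and Muzychuk \cite{PM} on permutation groups. The theorems are proved in Sections 5 and 6.

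The exceptional family has an arithmetic precedent. B\'erczes, Evertse and Gy\H{o}ry \cite{BEG} use units of a cubic resolvent to construct quartic orders with two essentially different generators, and Theorem 1.2(a) is a function field counterpart of their construction.

We do not compute $c$ and $N$, and we do not list the exceptions of small degree. In particular, we prove the following statement only in large degree.

\st{Conjecture.} Among any three generating pairs of a subalgebra of $\C[t]$, two are equivalent.

\sect{2. Degree semigroups and comparison of embeddings}

From now on $A\not\cong\C[t]$. For $z\in A$, let $\deg z$ be the order of the pole of $z$ at infinity. The degrees of nonzero elements form a semigroup $\Gamma$. The number of positive integers missing from $\Gamma$ is $g=\gamma+\delta$.

Call an embedding $(x,y)$ {\it reduced} if $r_0=\deg x$ is less than $r_1=\deg y$ and does not divide it. Every embedding is equivalent to a reduced one: as long as one degree divides the other, we can lower the larger one by subtracting a multiple of a power of the other generator.

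Let $(x,y)$ be reduced, and let $f(X,Y)$ be the equation of the curve, monic of degree $r_0$ in $Y$. Put $s=x^{1/r_0}$ and expand $y=\sum_{j\le r_1}c_js^j$. Starting with $d_1=r_0$, define
$$m_i=\max\{j:\ c_j\ne0,\ d_i\nmid j\},\qquad d_{i+1}=\gcd(d_i,m_i),$$
until $d_{h+1}=1$. For $1\le i\le h$, put
\begin{equation}\label{rm}
n_i=\frac{d_i}{d_{i+1}},\qquad r_i=m_i+\sum_{k=1}^{i-1}(n_k-1)r_k,\qquad \rho_i=n_ir_i,
\end{equation}
and $M_i=\sum_{k=1}^{i}(n_k-1)r_k-r_0$. We need the following theorem of Abhyankar and Moh; see \cite{Ab} or \cite[Sections 1, 2]{AsM}.

\st{Proposition 2.1.} There are polynomials $G_0=X$, $G_1=Y$, $G_2,\dots,G_h$ such that $G_i$ is monic of degree $n_1\cdots n_{i-1}$ in $Y$ for $i\ge1$, and $\deg G_i(x,y)=r_i$. Furthermore, $\Gamma=\langle r_0,\dots,r_h\rangle$, $\ \rho_i\in\langle r_0,\dots,r_{i-1}\rangle$, and $M_h=2g-1$.
\medskip

We record the usual consequences. Since $d_{i+1}=\gcd(r_0,\dots,r_i)$, every element of $\Gamma$ is uniquely of the form $\sum e_ir_i$ with $e_0\ge0$ and $0\le e_i<n_i$ for $i\ge1$. The corresponding {\it standard monomials} $\prod G_i^{e_i}$ give a basis of $A$ whose members have distinct degrees. Hence $\Gamma\cap d_2\Z=\langle r_0,r_1\rangle$, and $r_i$ is the least element of $\Gamma$ in its class modulo $d_i$ for $i\ge1$. Since $r_{i+1}=\rho_i-(m_i-m_{i+1})$, we have
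\begin{equation}\label{decr}
d_1r_1>d_2r_2>\dots>d_hr_h=\rho_h.
\end{equation}
Finally, $M_i$ is a positive multiple of $d_{i+1}$, and
\begin{equation}\label{six}
\rho_i\le6M_i<12g.
\end{equation}
Indeed, if $(r_0,r_1)=(d_2k,d_2l)$, then $M_1/\rho_1=1-1/k-1/l\ge1/6$; and $M_i>(n_i-1)r_i$ for $i>1$.

When there is a second reduced embedding $(u,v)$, we mark its data with primes. The next statement is in substance due to Abhyankar and Singh \cite{ASi}. We include a proof of the form we need.

\st{Proposition 2.2.} Equivalent reduced embeddings have the same degrees. Conversely, two reduced embeddings with $d_2=d_2'$ are equivalent.

\st{Proof.} It is well known that a component of an automorphism of $\C[X,Y]$ is either linear, or has a Newton triangle with vertices $(p,0)$, $(0,q)$ on the axes, where one of $p,q$ divides the other (see e.g.\ \cite[Theorem 1.3]{SY}). Its leading part for the weights $(r_0,r_1)$ is therefore a single monomial, and no cancellation occurs on substituting $(x,y)$. So if $(u,v)$ is equivalent to $(x,y)$, then $r_0'\ge r_0$ and $r_1'\ge r_1$. Equality follows by symmetry.

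Now let $d_2=d_2'$. Then $\langle r_0,r_1\rangle=\langle r_0',r_1'\rangle$, so the degrees agree. We may assume that the leading terms agree too, and that
$$k=\min\{r_0-\deg(u-x),\ r_1-\deg(v-y)\}$$
is as large as possible in the equivalence class of $(u,v)$. Either $(u,v)=(x,y)$, or $1\le k\le r_1$. Suppose the latter, and write
$$u=x(1+\alpha s^{-k}+\dots),\qquad v=y(1+\beta s^{-k}+\dots).$$
If $\alpha\ne0$, then $r_0-k\in\Gamma$; if $\beta\ne0$, then $r_1-k\in\Gamma$.

If $d_2$ divided $k$, these elements of $\Gamma$ would be $0$ and a multiple of $r_0$, respectively. We could then increase $k$ by subtracting a constant from $u$ and a monomial in $u$ from $v$. So $d_2\nmid k$. The elements of $\Gamma$ in a given class modulo $d_2$ form a translate of $\langle r_0,r_1\rangle$, and $r_1-r_0\notin\langle r_0,r_1\rangle$. Hence only one of $r_0-k$, $r_1-k$ is in $\Gamma$; call it $w$. Exactly one of $\alpha,\beta$ is nonzero, and so the expansion of $v$ in $u^{1/r_0}$ first differs from that of $y$ in $x^{1/r_0}$ at the exponent $e=r_1-k$. Note that $e\ge w$ and $e\equiv w\pmod{d_2}$.

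Let $J\ge2$ be the largest index with $d_J\nmid w$. Then $e\ge w\ge r_J>m_J$. Let $j$ be the least index with $m_j\le e$. Then $2\le j\le J$, so $d_j\nmid e$. It follows that $m_i'=m_i$ for $i<j$, and that one of $m_j,m_j'$ equals $e$. By (\ref{rm}), one of $r_j,r_j'$ is greater than $w$ and congruent to $w$ modulo $d_j=d_j'$. This contradicts its minimality. $\Box$
\medskip

In particular, equivalence depends only on the image curves, so our notion agrees with that of \cite{SY}. Proposition 2.2 also shows that the embeddings in the examples following Theorem 1.2 are inequivalent. Our main tool for comparing embeddings is the following

\st{Proposition 2.3.} Reduced embeddings $(x,y)$ and $(u,v)$ are equivalent in each of the following cases:

\pt{(a)} $\rho_i'<\rho_h$ for all $i<h'$, and $\rho'_{h'}\le\rho_h$;

\pt{(b)} $r_1<\rho_h$, and for some $j$ with $1\le j\le h'$ we have $\rho_i'<\rho_h$ for all $i<j$ and $r_i'>r_1$ for all $i>j$.

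\st{Proof.} Put $G_{h+1}=f$. Give $G_i$ the weight $r_i$ for $i\le h$, and give $f$ the weight $\rho_h$. The products of standard monomials and powers of $f$ form a basis of $\C[X,Y]$. Let $w(P)$ be the largest weight occurring in the expansion of $P$ in this basis. Thus $w(fQ)=\rho_h+w(Q)$, and a nonzero polynomial of weight less than $\rho_h$ cannot vanish on the curve.

Comparing first the degrees in $Y$ and then the degrees on the curve, we get for $1\le i\le h$
\begin{equation}\label{rel}
G_{i+1}=G_i^{n_i}+(\mbox{standard terms in $G_0,\dots,G_i$ of weight}\le\rho_i).
\end{equation}
We can use (\ref{rel}) to eliminate a factor $G_i^{n_i}$ from any monomial in $G_0,\dots,G_{h+1}$. The resulting monomials have no greater weight, and each has either smaller degree in $Y$, or the same degree and fewer factors. So the process stops, and $w(PQ)\le w(P)+w(Q)$.

Let $P_i$ be the combination of standard monomials that represents $G_i'(u,v)$; it has weight $r_i'$. Put $B=\C[P_0,P_1]$. We have to show that $B=\C[X,Y]$. In case (a), put $j=h'$.

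We claim that $P_i=G_i'(P_0,P_1)$ for $i\le j$. If this holds up to some $i<j$, then by (\ref{rel}) for the second embedding, $G_{i+1}'(P_0,P_1)-P_{i+1}$ has weight at most $\rho_i'<\rho_h$. It vanishes on the curve, so it is zero. This proves the claim. Consequently, if the standard expansion of $z\in A$ with respect to $(u,v)$ involves only $G_0',\dots,G_j'$, then $z$ has a representative in $B$ of weight at most $\deg z$.

In case (b), this applies to $x$ and $y$. Their representatives have weight less than $\rho_h$, so they are $X$ and $Y$.

In case (a), it applies to every $z$. The polynomial $f'(P_0,P_1)$, where $f'=G'_{h'+1}$, vanishes on the curve and has weight at most $\rho_h$. So it equals $\mu f$ for a constant $\mu$. If $\mu=0$, then $B\to A$ is an isomorphism, and $A$ is a retract of $\C[X,Y]$. Then $C$ is normal and rational, so $A\cong\C[t]$, which we have excluded. Thus $f\in B$. Now every polynomial $P$ differs from an element of $B$ by some $fQ$ with $w(Q)<w(P)$, and induction on the weight completes the proof. $\Box$

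\sect{3. An inequality for the genus}

The aim of this section is the following

\st{Proposition 3.1.} For every reduced embedding:

\pt{(a)} $M_i\le8\gamma+16g/d_{i+1}$ for $1\le i\le h$;

\pt{(b)} if $r_0\ge20$, then $\rho_h\ge g/8-9(\gamma+1)$.
\medskip

First we state what we use from Langer \cite[Theorem 0.1, (0.2.1)--(0.2.3), Lemma 7.1]{La}. Let $S$ be a normal projective surface and $\Delta$ a $\Q$-divisor with coefficients in $[0,1]$, such that $(S,\Delta)$ is log canonical. Each point $P\in S$ has a local orbifold Euler number $e_P\le1$, and $e_{\rm orb}(S,\Delta)$ is the Euler characteristic of $S$ weighted by these numbers. They have the following properties.

\pt{(L1)} At a smooth point of $S$, we have $e_P\le(1-\frac12{\rm mult}_P\Delta)^2$. At such a point, $e_P=1$ if $P$ is not on $\Delta$, and $e_P=1-a$ if the support of $\Delta$ is smooth at $P$ and has coefficient $a$.

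\pt{(L2)} If $P$ is singular and is not a quotient singularity, then $e_P=0$.

\pt{(L3)} If $\pi$ is a finite map of germs of such pairs, with $K'+\Delta'=\pi^*(K+\Delta)$, then $e_{P'}=\deg\pi\cdot e_P$.

\pt{(L4)} If a multiple of $K_S+\Delta$ is effective, then $(K_S+\Delta)^2\le3e_{\rm orb}(S,\Delta)$.
\smallskip

It follows that {\it $e_P\le0$ if $P$ lies on a component of $\Delta$ with coefficient $1$}. Indeed, by (L2) and (L3) we may assume that $S$ is smooth at $P$. As the pair is log canonical, a branch of that component is given by $z_1=0$ in suitable coordinates. Applying (L3) to $(z_1,z_2)\mapsto(z_1^n,z_2)$ gives $e_P\le1/n$ for every $n$.

Now put $\ell_i=m_i-m_{i+1}$, write $z_+=\max(z,0)$, and let
$$\psi(\beta)=\beta r_0r_1-r_0-r_1-\sum_{i=1}^{h-1}\ell_i(\beta d_{i+1}-1)_+ .$$
The slope of $\psi$ on $[1/d_i,1/d_{i+1}]$ is $d_ir_i$. So $\psi$ is increasing and concave, and $\psi(1/d_{i+1})=M_i$. It vanishes at $\beta_0=1/r_0+1/r_1<1/d_2$.

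\st{Lemma 3.2.} For rational $\alpha$ with $\beta_0<\alpha\le2/3$,
$$V(\alpha):=2\int_{\beta_0}^\alpha\psi(\beta)\,d\beta\ \le\ 3+6\alpha\gamma+3\alpha^2g.$$

\noindent{\bf Proof.} We write $C$ also for the closure of the curve and for its strict transforms.

\pt{(1)} {\it The point at infinity.} Let $(r_0,r_1)=(d_2k,d_2l)$. Compactify the plane to the weighted projective plane $S_1={\mathbf P}(1,k,l)$, with line at infinity $D_1$. The leading part of $f$ is $(Y^k-\mu X^l)^{d_2}$ with $\mu\ne0$. Therefore $K+D_1+\alpha C\equiv(\alpha d_2kl-k-l)D_1$. This divisor is ample, and its square is $(\alpha r_0r_1-r_0-r_1)^2/(r_0r_1)$.

We follow the usual toric resolution of the branch at infinity. At stage $i$ we have a surface $S_i$ with boundary $D_1+\dots+D_i$. The curve meets the boundary at a single point, which lies on $D_i$ and is smooth both on the surface and on the boundary. There are local coordinates $(\tau,\eta)$ with $D_i=\{\tau=0\}$, such that $\tau$ has order $d_{i+1}$ on $C$, and the characteristic exponents of $\eta$ as a series in $\tau^{1/d_{i+1}}$ are $m_i-m_{i+1},\dots,m_i-m_h$.

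The last assertion holds because each stage comes from the previous one by a unimodular monomial substitution, and such substitutions preserve the gaps between characteristic exponents. To see this, let $e$ divide the orders of two series $p,q$, where $p$ has nonzero order. Expand $q$ in a uniformizing root of $p$. The distance from the leading exponent to the first one not divisible by $e$ is the maximum of $\min\{{\rm ord}(\sigma p/p-1),{\rm ord}(\sigma q/q-1)\}$ over all changes of parameter $\sigma$ of order $e$. This depends only on the multiplicative group generated by $p$ and $q$.

If $\alpha d_{i+1}\le1$, which is certainly so for $i=h$, we stop. The pair $(S_i,\sum D_j+\alpha C)$ is then log canonical along the boundary: at the point of $C$ this is inversion of adjunction (see \cite{KM}), and elsewhere the pair is locally toric. If $\alpha d_{i+1}>1$, we subtract a polynomial in $\tau$ from $\eta$ so that $\eta$ has order $\ell_i$ on $C$. Then we blow up with the coprime weights $(p,q)=(d_{i+1},\ell_i)/d_{i+2}$. The exceptional curve $D_{i+1}$ has square $-1/(pq)$, and $C$ has weighted multiplicity $qd_{i+1}$. So the new divisor $K+\sum D_j+\alpha C$ is the pull-back of the old one minus $q(\alpha d_{i+1}-1)D_{i+1}$, and the square drops by $\ell_i(\alpha d_{i+1}-1)^2/d_{i+1}$.

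We end up with a surface $S'$ on which $L=K+\sum D_j+\alpha C$ has square $V(\alpha)$.

\pt{(2)} {\it The finite singular points.} Let $\Sigma$ be the set of points where $(\C^2,\alpha C)$ is not log canonical. Take an embedded resolution $\pi$ of $C$ over $\Sigma$, and add all the exceptional curves to the boundary with coefficient $1$. Then run the log minimal model program over $S'$ (see \cite{KM}). We get a log canonical pair $(S,\Delta)$ with $K_S+\Delta$ nef over $S'$. The fiber of $S$ over a point of $\Sigma$ is a curve, since the original pair was not log canonical there. Thus $\Delta=B+\alpha C$, where $B$ is reduced and $S\setminus B=\C^2\setminus\Sigma$.

The pull-back of $K_S+\Delta$ to the resolution is $\pi^*L-\sum_{P\in\Sigma}Z_P$, where $Z_P$ is supported over $P$. Fix $P\in\Sigma$ and write $Z=Z_P$. Let $\mu_0,\mu_1,\dots$ be the multiplicities of $C$ at $P$ and at the later centers of blowing up over $P$. Let $E_0,E_1,\dots$ be the total transforms of the corresponding exceptional curves, and let $E$ be the reduced fiber. Then
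$$Z=\sum(\alpha\mu_i-1)E_i-E+F,$$
where $F$ is supported on the curves contracted in $S$. We have $Z\cdot F=0$. By nefness, $Z\cdot E\le0$ and $z_i=-Z\cdot E_i\ge0$. Hence $\sum z_i^2=-Z^2\le\sum z_i(\alpha\mu_i-1)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{loss}
-Z^2\le\sum(\alpha\mu_i-1)_+^2.
\end{equation}
The $i$th term is at most $\alpha^2\mu_i(\mu_i-1)$. For $i=0$ we have a further estimate: with $w=\alpha\mu_0$,
$$3(w-1)+(w-1)^2\le\tfrac32w^2-w\le\tfrac32\alpha^2\mu_0(\mu_0-1),$$
since $(w-2)^2\ge0$ and $\alpha\le2/3$. The contribution of $P$ to $\delta$ is $\delta_P=\sum\mu_i(\mu_i-1)/2$, and the number $b_P$ of branches at $P$ is at most $\mu_0$. So (\ref{loss}) yields
\begin{equation}\label{local}
-Z_P^2\le3\alpha^2\delta_P\qquad\mbox{and}\qquad 3(\alpha b_P-1)-Z_P^2\le3\alpha^2\delta_P.
\end{equation}
At a singular point $P\notin\Sigma$ of multiplicity $\mu$, property (L1) gives
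\begin{equation}\label{lc}
\alpha b_P-1+e_P\le\alpha^2\mu^2/4\le\alpha^2\delta_P.
\end{equation}

\pt{(3)} {\it The global inequality.} We have $(K_S+\Delta)^2=V(\alpha)+\sum Z_P^2$. If this is not positive, the lemma follows from the first inequality in (\ref{local}). Otherwise $K_S+\Delta$ is big, because it also meets the pull-back of the ample divisor $D_1$ positively. So (L4) applies. The normalization of the affine curve has Euler characteristic $1-2\gamma$, and the contribution of $B$ is at most zero. Therefore
$$e_{\rm orb}(S,\Delta)\le1-\alpha(1-2\gamma)+\sum_{P\in\Sigma}(\alpha b_P-1)+\sum_{P\notin\Sigma}(\alpha b_P-1+e_P),$$
the sums being over the singular points of the affine curve. Together with (\ref{local}) and (\ref{lc}), this gives $V(\alpha)\le3-3\alpha+6\alpha\gamma+3\alpha^2\delta$. $\Box$

\st{Proof of Proposition 3.1.} {\bf (a)} Put $d=d_{i+1}$. If $d\le5$, use $M_i<2g$. If $d\ge6$, take $\alpha=4/d$. Since $\psi\ge M_i$ on $[1/d,4/d]$, Lemma 3.2 gives
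$$6M_i/d\le3+24\gamma/d+48g/d^2.$$
It remains to note that $3\le3M_i/d$.

\pt{(b)} If $h=1$, then $\rho_1>M_1=2g-1$. If $h>1$, take $\alpha=1/2$. We have $\beta_0\le1/10$ and $\psi(1/2)\ge M_{h-1}$. By concavity, $\frac25M_{h-1}\le V(1/2)\le3+3\gamma+\frac34g$. Now use $\rho_h>M_h-M_{h-1}=2g-1-M_{h-1}$. $\Box$

\sect{4. Embeddings with a coordinate of bounded degree}

Let $x\in A$ have degree $a$, and let $s=x^{1/a}$. For $z\in A$ and $\chi\in\Z/a\Z$, let $z_\chi$ be the part of the expansion of $z$ in powers of $s$ whose exponents lie in the class $\chi$.

\st{Proposition 4.1.} There is a partition of $\Z/a\Z$ into {\it blocks}, depending only on the curve and on $x$, such that:

\pt{(i)} one block is $\{0\}$, and every block is obtained from some subgroup $H$ by removing a union of proper subgroups of $H$;

\pt{(ii)} let $T$ be a block, let $z\in A$ have $z_\chi\ne0$ for some $\chi\in T$, and suppose that $\deg z_\chi\le m(\chi)$ for all $\chi\in T$, where $m(\chi)$ depends only on the order of $\chi$. Then the mean value of $m$ on $T$ is at least $-a^3(\gamma+1)$.

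\st{Proof.} Let ${\cal L}\subset\C((1/s))$ be the Galois closure of the function field of $C$ over $\C(x)$. Its Galois group $\cal G$ permutes the $a$ embeddings of that field in $\cal L$. The substitution $s\mapsto\zeta s$, where $\zeta$ is a primitive $a$th root of unity, acts as an $a$-cycle. The eigenvectors of this cycle in $\C^a$ are indexed by $\Z/a\Z$ and have distinct eigenvalues, so every $\cal G$-invariant subspace is spanned by some of them.

For $d\mid a$, let $V_d\subset\Q^a$ be the space of $d$-periodic vectors. Pakovich and Muzychuk \cite[Section 3]{PM} prove that, for a permutation group containing the cycle $(1\,2\,\dots\,a)$, every irreducible invariant subspace of $\Q^a$ has the form $V_d\cap V_{f_1}^\perp\cap\dots\cap V_{f_k}^\perp$, where the $f_i$ are proper divisors of $d$. Define the blocks to be the sets of indices of the eigenvectors spanning the complexifications of these subspaces. Then (i) holds.

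To prove (ii), consider the $\cal G$-equivariant linear map $\C^a\to{\cal L}$ that sends the $k$th basis vector to $z(\zeta^ks)$. It sends the eigenvectors to the series $az_\chi$. Choose $\chi\in T$ with $z_\chi\ne0$, and let $T_0\subset T$ correspond to the {\it complex} irreducible subspace containing the eigenvector $\chi$. Our map is injective on this subspace. The block $T$ is a disjoint union of Galois conjugates of $T_0$, and these are multiples of $T_0$ by units modulo $a$. So $m$ has the same mean on $T_0$ as on $T$.

Let $n=|T_0|$, and let $W$ be the Wronskian, with respect to $x$, of the $z_\chi$ with $\chi\in T_0$. Then $W\ne0$ and $\deg W\le\sum_{T_0}m(\chi)$. The group $\cal G$ multiplies $W$ by roots of unity, so $W^k\in\C(x)$ for some $k\ge1$. The $z_\chi$ are integral over $\C[x]$. Hence the finite poles of $W^k$ have order at most $kn(n-1)/2$, and they lie at critical values of $x$ on the normalized curve. By the Riemann--Hurwitz formula there are at most $2\gamma+a-1$ such values. Thus $\deg W\ge-a(2\gamma+a-1)n(n-1)/2$. Dividing by $n$ gives (ii). $\Box$

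\st{Lemma 4.2.} Let $D$ be a subgroup of $\Z/a\Z$, and let a block $T$ contain an element of order $n\ge2$ modulo $D$. Then $|T\cap D|\le|T|/n$. If $a$ is a power of $2$, then also $|T\cap D|<|T|/2$.

\st{Proof.} With $H$ as in (i), the index of $H\cap D$ in $H$ is at least $n$. Intersecting with a subgroup preserves the form of $T$, unless the result is empty. So it is enough to show that $|T\cap pH|\le|T|/p$ for a prime $p$ dividing $|H|$. Write $H=H_p\times H'$, where $H_p$ is the Sylow $p$-subgroup. Each fiber of $T$ over $H'$ is either $H_p$ or the complement of a subgroup of $H_p$. At most $1/p$ of such a set lies in $pH_p$, and strictly less if it is a nonempty complement. Since $0\notin T$, this proves both assertions. $\Box$
\medskip

Now consider a sequence of curves with $g/(\gamma+1)\to\infty$, each with a reduced embedding, where $r_0=a$ is fixed. We have $2g=\psi(1)+1\le ar_1$, and $r_i\le ar_1$ by (\ref{decr}). Pass to a subsequence on which $h$ and the $n_i$ are constant, and the ratios $r_i/r_1$, $m_i/r_1$, $\rho_i/r_1$ have limits $\bar r_i$, $\bar m_i$, $\bar\rho_i$.

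\st{Proposition 4.3.} In this situation:

\pt{(a)} $\bar m_j\ge-1/(n_j-1)$ and $\bar r_j>0$ for $1\le j\le h$;

\pt{(b)} $\bar\rho_i<\bar\rho_h$ for all $i<h$, unless $h=2$ and $a$ is $4$ or $6$.

\st{Proof.} We have $1=\bar m_1\ge\dots\ge\bar m_h$, and we may assume $h\ge2$. For a nonzero class $\chi$, let $i$ be the index with $d_{i+1}\mid\chi$ and $d_i\nmid\chi$. Then $\deg y_\chi\le m_i$; put $\bar m(\chi)=\bar m_i$. Let $\chi_j$ be the class of $m_j$, and let $T_j$ be its block. Since $y_{\chi_j}\ne0$, Proposition 4.1 shows that {\it the mean of $\bar m$ on $T_j$ is nonnegative}.

\pt{(a)} By Lemma 4.2, at most $1/n_j$ of the classes in $T_j$ are divisible by $d_j$. On the others, $\bar m\le\bar m_j$. Hence $\bar m_j\ge-1/(n_j-1)\ge-1$, and $\bar m_j>-1$ if $a$ is a power of $2$. By (\ref{rm}),
\begin{equation}\label{rbar}
\bar r_j\ge n_1-2+\sum_{1<i<j}(n_i-1)\bar r_i\qquad(j\ge2),
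\end{equation}
and the inequality is strict if $a$ is a power of $2$.

Suppose $n_1=2$. The only nonzero class divisible by $d_2$ is then $a/2$. If $a/2\notin T_2$, then $\bar m_2\ge0$. Otherwise $T_2$ contains the three classes $a/2,\pm\chi_2$, and $\bar m_2\ge-1/2$. So $\bar r_2=1+\bar m_2\ge1/2$. Now (\ref{rbar}) shows that all $\bar r_j$ are positive, whatever $n_1$ is.

\pt{(b)} For $1<i<h$, inequality (\ref{rbar}) gives $\bar\rho_h\ge2\bar r_h\ge2(n_i-1)\bar r_i\ge\bar\rho_i$. Equality throughout would force $h=3$ and $n_1=n_2=n_3=2$, but then (\ref{rbar}) is strict. It remains to compare $\bar\rho_h$ with $\bar\rho_1=n_1$. There are three cases.

\pt{(1)} $h=2$. By (a),
$$\bar\rho_2-\bar\rho_1\ge(n_1-1)(n_2-1)-2-\frac1{n_2-1}.$$
The right side is positive unless $a$ is $4$ or $6$, or $(n_1,n_2)=(4,2)$. In the last case $a=8$, and the strict form of (\ref{rbar}) gives $\bar\rho_2>4$.

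\pt{(2)} $h\ge3$ and $n_1\ge3$. By (\ref{rbar}), $\bar\rho_h\ge2(n_1-2+\bar r_2)\ge4(n_1-2)>n_1$.

\pt{(3)} $h\ge3$ and $n_1=2$. By (\ref{rm}), $\bar r_h\ge2+\bar m_2+\bar m_h$, so it is enough to show that $\bar m_2+\bar m_h>-1$. Put $\theta=1/|T_h|$ if $a/2\in T_h$, and $\theta=0$ otherwise. Then $\theta\le1/3$. On at least half of $T_h$ we have $\bar m=\bar m_h$. Hence $\theta+(\frac12-\theta)\bar m_2+\frac12\bar m_h\ge0$, that is,
$$\bar m_2+\bar m_h\ge-2\theta(1-\bar m_2).$$
If $\bar m_2\ge0$, the right side is at least $-2/3$. If $\bar m_2<0$, then $a/2\in T_2$. So either $\theta=0$, or $T_h=T_2$ contains the five classes $a/2,\pm\chi_2,\pm\chi_h$. Thus $\theta\le1/5$, and the right side is at least $-3/5$. $\Box$

\sect{5. Proof of Theorem 1.1}

The main step is the following

\st{Proposition 5.1.} If $g/(\gamma+1)$ is sufficiently large, then any two inequivalent reduced embeddings have degrees $(4,b)$ and $(4,2b)$ for some odd $b$.

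\st{Proof.} Suppose not. Then there is a sequence of curves with $g/(\gamma+1)\to\infty$, each with inequivalent reduced embeddings $(x,y)$ and $(u,v)$ whose degrees are not as stated. We pass to subsequences freely. In particular, each of $r_0,r_0'$ is either constant or tends to infinity. Using Proposition 4.3(a) in the first case and Proposition 3.1(b) in the second, we find a fixed $\varepsilon>0$ such that
$$\rho_h\ge\varepsilon g,\qquad\rho'_{h'}\ge\varepsilon g.$$

Suppose that $r_0\to\infty$. By (\ref{six}) and Proposition 3.1(a),
$$r_1=\rho_1/n_1\le48\gamma+96g/r_0=o(g).$$
Let $j\ge1$ be the largest index with $r_j'\le r_1$, or let $j=1$ if there is none. For $1\le i<j$, inequality (\ref{decr}) gives $d_{i+1}'\ge d_j'\ge\varepsilon g/r_1$. Applying (\ref{six}) and Proposition 3.1(a) to $(u,v)$, we get
$$\rho_i'\le48\gamma+96r_1/\varepsilon=o(g).$$
So Proposition 2.3(b) eventually applies, and the embeddings are equivalent, a contradiction.

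Thus $r_0$ is constant, and by symmetry so is $r_0'$. By Proposition 4.3(a), all the other $r_i$ and $r_i'$ tend to infinity. Hence $r_0=r_0'=a$ is the least positive element of $\Gamma$, and we may assume $u=x$. We may also assume $\rho_h\le\rho'_{h'}$. By Proposition 2.3(a), with the two embeddings interchanged, there is $i<h$ with $\rho_i\ge\rho'_{h'}\ge\rho_h$. Proposition 4.3(b) now shows that $h=2$ and that $a$ is $4$ or $6$. Also, $d_2\ne d_2'$ by Proposition 2.2. We consider three cases.

\pt{(1)} $a=4$. Then $d_2=2$ and $d_2'=1$. So $\Gamma=\langle4,b\rangle$ with $b=r_1'$ odd, and $\langle r_0,r_1\rangle=\Gamma\cap2\Z=\langle4,2b\rangle$. These are the degrees we have excluded.

\pt{(2)} $a=6$ and $\Gamma=\langle6,b\rangle$ for some $b$. Then $r_1=d_2b$ and $r_2=b$. By (\ref{rm}), $\bar m_2=-3/2$ if $n_2=d_2=2$, and $\bar m_2=-2/3$ if $n_2=d_2=3$. Both values contradict Proposition 4.3(a).

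\pt{(3)} $a=6$ and $\Gamma$ needs three generators. Then $h'=2$, and after renaming the embeddings we have $d_2=2$, $d_2'=3$. Both $\{6,r_1,r_2\}$ and $\{6,r_1',r_2'\}$ are the minimal generating set of $\Gamma$. So $r_1=r_2'=p$ and $r_2=r_1'=q$, where $p\equiv\pm2$ and $q\equiv3\pmod6$. By (\ref{rm}), $m_2=q-2p$ and $m_2'=p-q$.

Since $\deg y=r_2'$, the standard expansion of $y$ with respect to $(x,v)$ involves only $G_2'(x,v)$ and monomials $x^i$, $x^iv$. As $G_2'$ is monic and quadratic in $v$, completing the square gives $y=\mu z^2+Q(x)$, where $z=v+P(x)$ and $\mu\in\C^*$. Therefore
$$y(s)-y(-s)=\mu\,\big(z(s)-z(-s)\big)\big(z(s)+z(-s)\big).$$
The left side has degree $q-2p$, and $z(s)-z(-s)$ has degree $q$. So $z(s)+z(-s)$ has degree $-2p$. Thus one of $z_2,z_4$ is nonzero, and
$$\deg z_2,\ \deg z_4\le-2p;\qquad\deg z_1,\ \deg z_5\le p-q;\qquad\deg z_3=q.$$
The block containing $2$ and $4$ is $\{2,4\}$, $\{1,2,4,5\}$ or $\{1,2,3,4,5\}$. The sum of our bounds over this block is $-4p$, $-2p-2q$ or $-2p-q$, respectively. Since $p/(\gamma+1)\to\infty$, this contradicts Proposition 4.1(ii). $\Box$

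\st{Proof of Theorem 1.1.} Choose $c$ so that Proposition 5.1 applies whenever $g>c(\gamma+1)$, and recall that $g\ge\delta$. Suppose $C$ has inequivalent embeddings. By Propositions 5.1 and 2.2 there are exactly two classes, and $\Gamma=\langle4,b\rangle$.

Let $(x,z)$ be a reduced embedding of degrees $(4,2b)$. Then $y=G_2(x,z)$ has degree $b$, and is monic and quadratic in $z$ over $\C[x]$. The monomials $x^iy^j$ with $j\le3$ realize all the degrees in $\Gamma$, so they form a basis of $A$. Hence $z=\mu y^2+P(x)y+Q(x)$, where $\mu\in\C^*$ and $\deg P(x)<b$. After adding $P(x)/2\mu$ to $y$ and replacing $(x,z)$ by an equivalent pair, we have $z=y^2$. The expression of $y$ through $x$ and $z$ becomes an equation (\ref{quartic}) once $y$ is rescaled. The terms $p(x)y^2$ and $y$ in it have degrees not divisible by $4$, and of different parity. So the leading term of $y^4$ cancels with that of $r(x)$, and the conditions on the degrees of $p$ and $r$ follow.

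Conversely, on any curve (\ref{quartic}), both $(x,y)$ and $(x,y^2)$ are embeddings. Their degrees are $(4,b)$ and $(4,2b)$, so they are inequivalent by Proposition 2.2. $\Box$

\sect{6. Polynomial curves and the number of embeddings}

\noindent{\bf Proof of Theorem 1.2.} {\bf (a)} As $t\to\infty$, the roots of (\ref{cubic}) behave like $(1\pm\sqrt{-1})t$ and $-1/(2t^2)$. For odd $b$, this gives $\deg p_b=b$ and $\deg p_{-b}=2b$. Put $x=t^4+\lambda t^2+t$. The squares of the roots of (\ref{cubic}) are the roots of
$$V^3+2\lambda V^2+(\lambda^2+4x)V-1.$$
Hence $p_{2k}\in\C[x]$ for all $k\in\Z$. The product of the $b$th powers of the roots of (\ref{cubic}) is $-1$, so
$$p_b^2=p_{2b}-2p_{-b},\qquad p_{-b}^2=p_{-2b}-2p_b.$$
Thus $\C[x,p_b]=\C[x,p_{-b}]$. The pairs are inequivalent by Proposition 2.2.

\pt{(b)} Here $\gamma=0$, and $\delta=g>N/12$ by (\ref{six}). Take $N=12c$. By Theorem 1.1, we only have to identify the algebras $\C[x,y]\subset\C[t]$ where $x,y$ have degrees $4,b$ and satisfy (\ref{quartic}).

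After affine changes of $t$ and $x$, we have $x=t^4+\lambda t^2+\mu t$. Let $t_1=t$, $t_2\sim\sqrt{-1}\,t$, $t_3\sim-\sqrt{-1}\,t$, $t_4\sim-t$ be the roots $T$ of $x(T)=x(t)$. The four values $y_j=y(t_j)$ are the roots of (\ref{quartic}). Therefore
\begin{equation}\label{unit}
y_1+y_2+y_3+y_4=0,\qquad(y_1+y_2)(y_1+y_3)(y_1+y_4)=-1.
\end{equation}
The first two factors have degree $b$ in $t$, so the third has degree $-2b$. If $\mu=0$, then $t_4=-t$ and the third factor is a polynomial, which is impossible. So we can rescale $t$ and $x$ to get $\mu=1$.

Dividing $x(t_j)-x(t)$ by $t_j-t$ shows that the sums $U=t+t_j$, $j=2,3,4$, are the roots of (\ref{cubic}), and that
$$(t-t_j)^2=-U^2-2\lambda-2/U.$$
Every symmetric polynomial in $t,t_j$ is therefore a Laurent polynomial in $U$. In particular, $x\in\C[U,U^{-1}]$, and $y_1+y_j=\Lambda(t+t_j)$ for a Laurent polynomial $\Lambda$ that does not depend on $j$. By (\ref{unit}), $1/\Lambda(U)$ is integral over $\C[x]$, so it lies in $\C[U,U^{-1}]$. Thus $\Lambda$ is a monomial, and taking $j=2$ shows that $\Lambda=\kappa U^b$ with $\kappa\in\C^*$. Summing over $j=2,3,4$, we get $2y=\kappa p_b$. $\Box$

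\st{Proof of Theorem 1.3.} Fix a reduced embedding $(u,v)$ of $C$, and let $(x,y)$ be any reduced embedding. The standard monomials give
$$\sum_{n\in\Gamma}T^n=\prod_{i=1}^h(1-T^{\rho_i})\Big/\prod_{i=0}^h(1-T^{r_i}),$$
and similarly for $(u,v)$. So the list of all $\rho_i$ and $r_j'$ coincides, up to order, with the list of all $\rho_j'$ and $r_i$. Take the largest $\rho_i$ divisible by $\rho_1$. It is not among $r_0,\dots,r_h$, since each of these is a proper divisor of one of $\rho_1,\dots,\rho_h$. So it is one of the $\rho_j'$, and hence $d_2$ divides one of $\rho_1',\dots,\rho'_{h'}$.

Let $\tau(n)$ be the number of divisors of $n$. By Proposition 2.2 and (\ref{six}), the number of embeddings of $C$ is at most
$$\log_2(12g)\cdot\max_{n<12g}\tau(n).$$
By Theorem 1.1, either this number is at most $2$, or $g\le(c+1)(\gamma+1)$. So $\nu(\gamma)$ is finite. The upper estimate follows from Wigert's theorem \cite[Theorem 317]{HW}, according to which $\log\tau(n)\le(\log2+o(1))\log n/\log\log n$.

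For the lower estimate we use a variant of the examples in \cite{SY}. For odd $a\ge3$, the curve $y^2=x^a+x$ has genus $(a-1)/2$. For each divisor $d<a$ of $a$, the pair $(x^d,y)$ is a reduced embedding of degrees $(2d,a)$. These $\tau(a)-1$ embeddings are inequivalent by Proposition 2.2. Let $a$ be the product of the first $k$ odd primes, with $k$ maximal subject to $a\le2\gamma+1$. Then $\tau(a)=2^k$ and $k\sim\log\gamma/\log\log\gamma$. $\Box$

\st{Proof of Theorem 1.4.} If $\C(u,v)\ne\C(t)$, the codimension is infinite. Otherwise $u,v$, in a suitable order, form a reduced embedding of a curve with $\gamma=0$, and the codimension is $g$. By (\ref{six}) and Proposition 3.1(a),
$$mn=d_2\rho_1\le6d_2M_1\le96g.\quad\Box$$

\end{document}
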